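\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\pt}{\par\medskip\noindent\refstepcounter{subsection}%
{\bf\thesubsection.} }

\begin{document}

\title{On cohomological rigidity of toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cohomology ring and the first two Chern classes of
a smooth toric Fano variety determine its Mori cone. They determine
the variety itself under a condition on its short primitive
relations. This condition holds, in any dimension and for any Picard
number, if the exceptional loci of the extremal contractions have
codimension at most two.
\end{abstract}

\maketitle

In 2011 McDuff asked whether a monotone symplectic manifold can have
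two different toric structures (\cite{Mc11}, Question 1.11). The
difficulty is to find the classes of the invariant divisors without
knowing the torus action. Borisov and McDuff showed that the
cohomology ring, the symplectic class, $c_1$, and $c_2$ leave only
finitely many possibilities for them (\cite{Mc11}, \S3.1).

Later Cho, Lee, Masuda, and Park proposed an algebraic statement that
would answer the question. It is called the \emph{$c_1$-cohomological
rigidity conjecture} (\cite{CLMP1}, Conjecture 1.4). It says that two
smooth toric Fano varieties are isomorphic if there is an isomorphism
of their integral cohomology rings that preserves $c_1$. It is known
for Bott manifolds~\cite{CLMP1} and for Picard number
two~\cite{CLMP2}. It is also known in dimensions $n=3,4$ and for
Picard number at least $2n-2$ (see~\cite{HKM22}).

Recently Cho~\cite{Ch26} answered McDuff's question. He proved that a
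ring isomorphism comes from an isomorphism of toric Fano varieties if
it preserves the total Chern class, or the Todd class. His proof
counts sections by the Riemann--Roch theorem, so it uses
characteristic classes of all degrees.

In this paper we use only $c_1$ and $c_2$, and in some cases only
$c_1$. We replace Riemann--Roch by Mori theory. The Hard Lefschetz
theorem detects the walls of the nef cone, except those of one type,
for which we use $c_2$ (Theorem~\ref{cone}). The Hodge--Riemann
relations then give the classes of the exceptional loci
(Proposition~\ref{loci}). With $c_2$ given, both statements hold for
all smooth toric Fano varieties.

It remains to factor the classes of the exceptional loci into
divisors. We do this when the short primitive relations are extremal
or have zero right-hand side (Theorem~\ref{main}). In particular, the
ring, $c_1$, and $c_2$ determine the variety if its exceptional loci
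have codimension at most two (Corollary~\ref{two}).

\emph{We do not prove the conjecture in full.} The two missing steps
are stated in the last section.

\section{Definitions and conventions}

Everything is over $\mathbb C$. Let $X$ be a smooth toric Fano
variety of dimension $n$. Let $v_i$ be the primitive generators of
the rays of its fan, and let $D_i\in H^2(X,\ZZ)$ be the classes of
the invariant divisors. We put $c=c_1(X)=\sum D_i$. A set $K$ of
indices is \emph{a face} if the vectors $v_i$, $i\in K$, span a cone
of the fan.

We consider $R=\mathrm{Sym}\,H^2(X,\QQ)$ as the ring of polynomial
functions on $H_2(X,\QQ)$, and we put $D_K=\prod_{i\in K}D_i\in R$.
Let $I$ be the kernel of the surjection $R\to H^*(X,\QQ)$. The map
$C\mapsto (D_i\cdot C)_i$ identifies $H_2(X,\ZZ)$ with the lattice of
linear relations between the $v_i$. \emph{The support} of $C$ is the
set of $i$ with $D_i\cdot C\neq0$. It splits into \emph{the positive}
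and \emph{the negative support}.

A minimal non-face $T$ is called \emph{a primitive collection}
(see~\cite{Ba91}). It gives \emph{the primitive relation}
$$
\sum_{i\in T}v_i=\sum_{i\in N(T)}a_iv_i ,
$$
where $N(T)$ is a face disjoint from $T$ and the $a_i$ are positive
integers. \emph{The length} of the relation is $|T|$. Its class $C_T$
lies in the Mori cone $\NE(X)$. Hence
$c\cdot C_T=|T|-\sum a_i>0$, and so $|N(T)|<|T|$. Every index lies in
some primitive collection, so every $D_i$ is a primitive vector of
$H^2(X,\ZZ)$.

The relation is \emph{symmetric} if $N(T)=\emptyset$. It is
\emph{extremal} if $C_T$ spans an extremal ray of $\NE(X)$. An
extremal relation is \emph{semismall} if $|N(T)|=|T|-1$. In this case
all $a_i$ are equal to $1$ and $c\cdot C_T=1$.

We use the following standard facts.

\pt\label{ideal}
The ideal $I$ is generated by the polynomials $D_T$, where $T$ runs
over the primitive collections (\cite{CLS11}, Theorem 12.4.4). These
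generators are minimal, because the linear relations between the
$D_i$ form a regular sequence in the Stanley--Reisner ring. So $I$
determines the number of primitive relations of each length.

For a face $K$ the ideal $(I:D_K)$ is generated by the polynomials
$D_{T\setminus K}$. Indeed, these polynomials generate the kernel of
the surjection from $R$ to the cohomology of the invariant subvariety
given by $K$, and this kernel is $(I:D_K)$ by Poincar\'e duality.

\pt\label{reid}
Every extremal ray is spanned by some $C_T$. For this $T$ the set
$(T\setminus\{t\})\cup N(T)$ is a face for every $t\in T$. Put $k=|T|$
and $l=|N(T)|$. The exceptional locus of the contraction has
codimension $l$ and class $D_{N(T)}$. It is a $\PP^{k-1}$-bundle over
a smooth projective toric variety of dimension $n-l-k+1$, and $C_T$ is
the class of a line in a fiber. (For $l=0$ the locus is $X$.) A
primitive relation with $c\cdot C_T=1$ is extremal. For all this
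see~\cite{Re83} and~\cite{Ca03}.

In particular, a primitive relation of length two is extremal or
symmetric. We denote by $\ell(X)$ the largest value of $l$ over all
extremal rays.

\pt\label{eff}
If the negative support of $C\in H_2(X,\RR)$ is a face, then
$C\in\NE(X)$. Indeed, every nef class can be written as
$\sum t_iD_i$ with $t_i\geq0$ and with $t_i=0$ on this face. Applying
this to $-C$, we see that the positive support of a class with
$c\cdot C>0$ is not a face.

\medskip

Throughout the paper $Y$ is another smooth toric Fano variety and
$$
\Phi\colon H^*(Y,\ZZ)\to H^*(X,\ZZ)
$$
is a graded ring isomorphism with $\Phi(c_1(Y))=c_1(X)$. We identify
the two rings by $\Phi$. Thus $R$, $I$, and $c$ are common to $X$ and
$Y$. The integral is also common, since $c^n$ is positive on both
varieties. The classes of the invariant divisors of $Y$ are denoted
by $E_j$.

\section{Extremal rays}

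\pt\label{nu}
For $0\neq C\in H_2(X,\ZZ)$ let $\nu(C)$ be the least degree of a
homogeneous element of $I$ that does not vanish at $C$.
By~\ref{ideal}, this is the least size of a non-face contained in the
support of $C$. The same is true for the support of $C$ on $Y$.

Suppose that the relation given by $T$ is extremal or symmetric.
By~\ref{reid}, the only primitive collection in the support of $C_T$
is $T$. Therefore
\begin{equation}\label{dual}
\nu(C_T)=|T|,\qquad D_T(C_T)=1,\qquad D_{T'}(C_T)=0
\end{equation}
for every primitive collection $T'\neq T$.

\medskip

The following lemma is due to Cho (\cite{Ch26}, Corollary 3.6). We
recall his argument.

\pt {\bf Lemma.}\label{form}
{\it If $\Phi$ preserves $c_2$, then $\sum D_i^2=\sum E_j^2$ in $R$.}

\medskip

{\bf Proof.} Both sums represent $c_1^2-2c_2$. So
$$
\sum E_j^2-\sum D_i^2=\sum_{|T|=2}\mu_TD_T
$$
for some rational $\mu_T$. By~\eqref{dual}, $\mu_T$ is the value of
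the left-hand side at $C_T$.

Put $b_j=E_j\cdot C_T$. If $c\cdot C_T=2$, then
$\sum(D_i\cdot C_T)^2=2$ and $\sum b_j^2\geq\sum b_j=2$. If
$c\cdot C_T=1$, then $\sum(D_i\cdot C_T)^2=3$. In this case
$\sum b_j^2$ is odd and has at least two non-zero terms, so it is at
least $3$. Thus all $\mu_T$ are non-negative.

All $D_i$ and $E_j$ are positive on the curve class $c^{n-1}$. Hence
$\sum E_j^2-\sum D_i^2$ is non-negative on this class, and it
vanishes there only if all $\mu_T$ vanish. Exchanging $X$ and $Y$
gives the opposite inequality. \qed

\pt {\bf Theorem.}\label{cone}
{\it Suppose that $\Phi$ preserves $c_2$, or that neither $X$ nor $Y$
has a semismall relation. Then $\NE(X)=\NE(Y)$.}

\medskip

{\bf Proof.} By symmetry it is enough to show that the class $C=C_T$
of an extremal relation of $X$ lies in $\NE(Y)$. Put $k=|T|$,
$l=|N(T)|$, $w=n-l-k+1$, and $z=D_{N(T)}\in H^{2l}(X,\QQ)$. We have
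$z\neq 0$.

Let $\omega\in H^2(X,\RR)$ satisfy $\omega\cdot C=0$. The restriction
of $\omega$ to the exceptional locus comes from the base of the
projective bundle. Therefore
\begin{equation}\label{vanish}
z\,\omega^{w+1}=0 .
\end{equation}

Suppose that $k\geq l+2$. Then $w+1\leq n-2l$, so $\omega$ does not
satisfy the Hard Lefschetz theorem. Thus $C$ vanishes on no ample
class of $Y$. Since $c\cdot C>0$ and the ample cone is connected, we
get $C\in\NE(Y)$.

Suppose that $k=l+1$. The relation is semismall, so $\Phi$ preserves
$c_2$ by assumption. Put $b_j=E_j\cdot C$. We have $\sum b_j=1$, and
$\sum b_j^2=2k-1$ by Lemma~\ref{form}. Hence
$$
\sum_j\frac{b_j(b_j+1)}2=k .
$$
All terms are non-negative. By~\ref{eff} and~\ref{nu}, at least
$\nu(C)=k$ of the $b_j$ are positive. So exactly $k$ of them are equal
to $1$, and the others are $0$ or $-1$. The negative support of $C$ on
$Y$ then has $k-1<\nu(C)$ elements. Hence it is a face, and
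$C\in\NE(Y)$ by~\ref{eff}. \qed

\pt {\bf Proposition.}\label{loci}
{\it Suppose that $\NE(X)=\NE(Y)$. Then the contractions of $X$ and
$Y$ given by the same extremal ray have exceptional loci of the same
codimension, and the classes of these loci are proportional.}

\medskip

{\bf Proof.} Let $C$ be the primitive generator of the ray. Both
primitive relations have length $k=\nu(C)$. Let $l$, $l'$ be the
codimensions of the loci in $X$, $Y$, and let $z$, $z'$ be their
classes. By symmetry we may assume that $l\leq l'$. We may also assume
that $l'>0$. Put $w=n-l-k+1$ and $r=k-1-l'\geq0$.

Let $\omega$ be an integral class in the relative interior of the
facet of the nef cone orthogonal to $C$. A multiple of $\omega$ is the
pull-back of an ample class under each of the two contractions. Let
$\varphi$ be the contraction of $Y$, and let $W$ be the image of its
exceptional locus.

Let $h$ be $n+1$ times a very ample class on $Y$. The members of $|h|$
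that contain a given subvariety of positive dimension have codimension
greater than $n$. So $r$ general members of $|h|$ intersect every
fiber of $\varphi$ over $W$ properly. Their intersection $Y_1$ is
smooth and connected, of dimension $n-r=\dim W+2l'$. The fibers of
$\varphi|_{Y_1}$ have dimension $l'$ over $W$ and are points
elsewhere. Thus $\varphi|_{Y_1}$ is a semismall map.

By de Cataldo and Migliorini~\cite{dCM02}, the pull-back of an ample
class under a semismall map from a smooth projective variety satisfies
the Hard Lefschetz theorem and the Hodge--Riemann relations. We apply
this to $\omega$ on $Y_1$. The restriction
$H^{2l}(Y,\QQ)\to H^{2l}(Y_1,\QQ)$ is injective, since
$2l\leq\dim Y_1$.

We have $\dim Y_1-2l=w+l'-l$. If $l'>l$, then~\eqref{vanish} and Hard
Lefschetz give $z=0$, which is false. So $l'=l$. By~\eqref{vanish} and
its analogue on $Y$, both $z$ and $z'$ restrict to primitive classes
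on $Y_1$.

The class $z\omega^w$ is $\delta$ times the class of a fiber
$\PP^{k-1}\subset X$, where $\delta>0$. A polynomial $f\in R$ of
degree $k-1$ has integral $f(C)$ over this fiber. Since $l+r=k-1$, for
every $u\in R$ of degree $l$ we get
$$
\int_{Y_1}z\,u\,\omega^w=\int z\,\omega^w\,u\,h^r
=\delta\,(h\cdot C)^r\,u(C).
$$
The same formula holds for $z'$ with some $\delta'>0$. So
$u=\delta'z-\delta z'$ satisfies $\int_{Y_1}u^2\omega^w=0$. Its
restriction to $Y_1$ is a real primitive class of type $(l,l)$. By the
Hodge--Riemann relations, $u=0$. \qed

\section{Main theorem}

\pt {\bf Theorem.}\label{main}
{\it Let $X$ and $Y$ be smooth toric Fano varieties, and let
$\Phi\colon H^*(Y,\ZZ)\to H^*(X,\ZZ)$ be a graded ring isomorphism
that preserves $c_1$. Suppose that one of the following holds.
\begin{enumerate}
\item The map $\Phi$ preserves $c_2$, and every primitive relation of
$X$ of length at most $\ell(X)$ is extremal or symmetric.
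\item Neither $X$ nor $Y$ has a semismall relation, and every
primitive relation of $X$ of length at most $\ell(X)$ is extremal.
\end{enumerate}
Then $\Phi$ is induced by an isomorphism $X\to Y$.}

\medskip

We need two lemmas. The first one lets us pass from cohomology to the
polynomial ring $R$, where factorization is unique.

\pt {\bf Lemma.}\label{lp}
{\it Let $K$ be a face and let $\mathcal T$ be a set of primitive
collections of $X$. Suppose that $g\in R$ lies in the ideal generated
by the $D_{T\setminus K}$, $T\in\mathcal T$. Suppose also that $g$ is
invariant under translations by the real span $V$ of the classes
$C_T$, $T\in\mathcal T$. Then $g=0$.}

\medskip

{\bf Proof.} The classes $p\in H_2(X,\RR)$ with all $D_i\cdot p>0$
form a non-empty open set. It is enough to show that $g(p)=0$ for such
$p$. Consider the polyhedron
$$
\Pi=\{q\in p+V:\ D_i\cdot q\geq0\ \text{ for all } i\notin K\}.
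$$
It contains $p$, and it lies in $\NE(X)$ by~\ref{eff}. So $c$ attains
its minimum on $\Pi$ at some point $q$.

Let $T\in\mathcal T$. Suppose that $D_i\cdot q>0$ for all
$i\in T\setminus K$. The positive support of $C_T$ is $T$, so
$q-\varepsilon C_T\in\Pi$ for small $\varepsilon>0$. This contradicts
the choice of $q$, because $c\cdot C_T>0$. Thus
$D_{T\setminus K}(q)=0$ for all $T\in\mathcal T$, and
$g(p)=g(q)=0$. \qed

\medskip

Call a class $\alpha\in H^2(X,\ZZ)$ \emph{matched} if it occurs the
same number of times, possibly zero, among the $D_i$ and among the
$E_j$. The second lemma shows that nef divisors may be ignored.

\pt {\bf Lemma.}\label{map}
{\it Suppose that every class $E_j$ is matched or is nef on $X$. Then
$\Phi$ is induced by an isomorphism $X\to Y$.}

\medskip

{\bf Proof.} Choose an effective divisor $F_j$ on $X$ of class $E_j$
for each $j$, as follows. For the classes that are not nef take
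invariant prime divisors, distinct for distinct $j$. This is possible
because these classes are matched. A nef class on $X$ is base point
free, and for such classes we take general members.

For every set $J$ the intersection of the $F_j$, $j\in J$, is empty or
has pure codimension $|J|$. Its class is $E_J$. If $J$ is not a face
for $Y$, this class is zero, so the intersection is empty. By Cox's
description of morphisms to a smooth toric variety~\cite{Co95}, the
$F_j$ define a morphism $f\colon X\to Y$ with
$f^*\mathcal O(E_j)\cong\mathcal O(F_j)$. Thus $f^*=\Phi$.

The morphism $f$ pulls an ample class back to an ample class, so it is
finite. It preserves $\int c^n$, so it has degree one. Since $Y$ is
normal, $f$ is an isomorphism. \qed

\pt {\bf Proof of Theorem~\ref{main}.}
By Theorem~\ref{cone} we have $\NE(X)=\NE(Y)$. By
Proposition~\ref{loci} we have $\ell(X)=\ell(Y)$. Denote this number
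by $\ell$.

\medskip

\emph{Step 1. For $s\leq\ell$ the varieties $X$ and $Y$ have the same
classes of primitive relations of length $s$. On both varieties these
relations are extremal or symmetric.}

The class of an extremal relation of $X$ is the class of an extremal
relation of $Y$. The two lengths are equal by~\eqref{dual}.

Let $C$ be the class of a symmetric relation of $X$ of length
$s\leq\ell$ that is not extremal. Then we are in case (1). Put
$b_j=E_j\cdot C$. By Lemma~\ref{form} we have $\sum b_j^2=s=\sum b_j$.
So $s$ of the $b_j$ are equal to $1$ and the others vanish. The
support of $C$ on $Y$ is a non-face of size $s=\nu(C)$. Hence it is a
primitive collection, and $C$ is the class of its relation, which is
symmetric.

By~\ref{ideal}, $Y$ has no other primitive relations of length $s$.

\medskip

Now consider the following statements for $0\leq s\leq\ell$.
\begin{itemize}
\item[$(P_s)$] A class that is positive on some primitive relation of
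length at most $s$ is matched.
\item[$(N_s)$] A class that is negative on some extremal ray whose
exceptional locus has codimension at most $s$ is matched.
\end{itemize}
The statements $(P_0)$ and $(P_1)$ are empty. The classes in $(N_0)$
occur neither among the $D_i$ nor among the $E_j$, so $(N_0)$ holds.
The same applies to a class that is negative on a symmetric relation
of length at most $\ell$. Since $|N(T)|<|T|$, the statements $(P_s)$
and $(N_{s-1})$ together imply
\begin{itemize}
\item[$(M_s)$] A class that is non-zero on some primitive relation of
length at most $s$ is matched.
\end{itemize}

\medskip

\emph{Step 2. For $2\leq s\leq\ell$, $(M_{s-1})$ implies $(P_s)$.}

Let $C$ be the class of a primitive relation of length $s$. Let $S$
and $S'$ be its primitive collections on $X$ and $Y$. Write
$S=K\sqcup U$, where $U$ consists of those $i$ for which $D_i$
vanishes on all primitive relations of length less than $s$. Write
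$S'=K'\sqcup U'$ in the same way.

Whether an index lies in $K$ or $K'$ depends only on the class of its
divisor, by the same rule on both varieties. So by $(M_{s-1})$ the
classes indexed by $K$ and $K'$ coincide, with multiplicities. If $U$
is empty, there is nothing to prove. Otherwise $K$ is a face, and
$g=D_U-E_{U'}$ satisfies $D_Kg=D_S-E_{S'}\in I$. By~\ref{ideal},
$$
g=\sum_Tg_T\,D_{T\setminus K},
$$
where $g_T$ is homogeneous of degree $|U|-|T\setminus K|$. Only
collections with $|T|\leq s$ occur. If $|T|=s$, then $K\subset T$ and
$g_T$ is a constant.

Fix such a $T$ with $|T|=s$. Multiply the equality by $D_K$ and
evaluate at $C_T$. By~\eqref{dual} the right-hand side becomes $g_T$.
The left-hand side becomes $D_S(C_T)-E_{S'}(C_T)$. By Step 1
and~\eqref{dual} for both varieties, these two terms are both $1$ if
$C_T=C$, and both $0$ otherwise. Hence $g_T=0$.

So Lemma~\ref{lp} applies to $g$ and the collections of size less than
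$s$. It gives $D_U=E_{U'}$ in $R$. Therefore the linear factors of the
two products agree up to scalars. All of them take the value $1$ on
$C$, so they agree exactly. This proves $(P_s)$.

\medskip

\emph{Step 3. For $1\leq s\leq\ell$, $(M_s)$ and $(N_{s-1})$ imply
$(N_s)$.}

Let $C$ generate an extremal ray whose exceptional locus has
codimension $s$. Let $N$ and $N'$ be its negative supports on $X$ and
$Y$. Write $N=K\sqcup U$, where $U$ consists of those $i$ for which
$D_i$ vanishes on all primitive relations of length at most $s$. Write
$N'=K'\sqcup U'$ in the same way. By $(M_s)$ the classes indexed by
$K$ and $K'$ coincide, with multiplicities.

By Proposition~\ref{loci} there is $\lambda\neq0$ such that
$g=D_U-\lambda E_{U'}$ lies in $(I:D_K)$. The degree of $g$ is
$s-|K|$. So $g$ lies in the ideal generated by the $D_{T\setminus K}$
with $|T|\leq s$. By Lemma~\ref{lp}, $g=0$. Thus the factors of $D_U$
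and $E_{U'}$ agree up to scalars. They are primitive integral classes
that are negative on $C$, so they agree exactly. This proves $(N_s)$.

\medskip

By induction $(N_\ell)$ holds. A class that is not nef is negative on
some extremal ray, so it is matched. Now apply Lemma~\ref{map}. \qed

\pt {\bf Corollary.}\label{two}
{\it Let $X$ be a smooth toric Fano variety such that the exceptional
locus of every extremal contraction has codimension at most two. Let
$Y$ be any smooth toric Fano variety. Then every graded ring
isomorphism $H^*(Y,\ZZ)\to H^*(X,\ZZ)$ that preserves $c_1$ and $c_2$
is induced by an isomorphism. In particular, this holds if $X$ has no
small extremal contractions or if $\dim X\leq5$.}

\medskip

{\bf Proof.} Relations of length two are extremal or symmetric, so
case (1) of the theorem applies. For the last claim, the inequalities
$l<k$ and $k+l\leq n+1$ give $\ell(X)\leq n/2$. \qed

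\pt {\bf Remark.} Case (1) also covers varieties with arbitrarily
large $\ell(X)$. Consider the Voskresenskii--Klyachko variety of
dimension $2m$ (see~\cite{VK85}). Its rays are generated by
$\pm e_0,\ldots,\pm e_{2m}$, where $\sum e_i=0$. Its primitive
relations are $e_i+(-e_i)=0$ and
$$
\sum_{i\in J}(\pm e_i)=\sum_{i\notin J}(\mp e_i),\qquad |J|=m+1 .
$$
The former are symmetric and the latter are semismall. So
$\ell(X)=m$, and the theorem applies to this variety and to products
of such varieties.

\section{Towards the conjecture}

To get the $c_1$-cohomological rigidity conjecture by this method, one
has to solve two problems.

\pt {\bf Problem.} {\it Prove, without using $c_2$, that the class of
a semismall relation of $X$ lies in $\NE(Y)$.}

\medskip

This is the only place where $c_2$ enters Theorem~\ref{cone}. Hard
Lefschetz gives no information here, because it holds on the interior
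of such a wall.

\pt {\bf Problem.} {\it Suppose that $\NE(X)=\NE(Y)$. Prove that every
class that is not nef is matched.}

\medskip

Steps 2 and 3 use that the divisors not yet found vanish on all
shorter primitive relations. We find the right-hand side of an
extremal relation from its exceptional locus. We do not know how to do
this for a relation that is neither extremal nor symmetric. Such
relations already occur for Picard number three (see~\cite{Ba91}).

\end{document}
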